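\documentclass{amsart}
\usepackage{amssymb, enumerate, fullpage, mathtools}
\usepackage{hyperref}

\renewcommand{\AA}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\OK}{\cO_{\cK}}
\newcommand{\veps}{\varepsilon}
\newcommand{\et}{\text{\textup{\'et}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Gal}{Gal}
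\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\title{A Direct Construction of Heegner Classes in Coleman Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give a short proof of the theorem of Jetchev, Loeffler and Zerbes that generalised Heegner classes vary analytically with both the modular form and the character. The family is the Abel--Jacobi image of the universal character, viewed as a function on framed CM points.
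\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the theorem}

Let $\cK$ be an imaginary quadratic field, $N$ an integer whose prime factors all split in $\cK$, and $p \nmid N$ a prime. A newform $f$ of level $\Gamma_1(N)$ and a suitable Gr\"ossencharacter $\chi$ of $\cK$ form a \emph{Heegner pair} (\S\ref{sect:pairs}). The generalised Heegner cycles of Bertolini--Darmon--Prasanna \cite{BDP} attach to each such pair a class $z_{\et}^{[f,\chi]} \in H^1(\cK, V_p(f)^*(\chi))$. Jetchev, Loeffler and Zerbes \cite[Theorem A]{JLZ} proved that these classes, suitably scaled, are the values of an analytic family in two variables. We give a more direct proof of their theorem.

We keep their standing conventions that $N \ge 4$ and $p \ne 2$. Let $\cF$ be the Coleman family through a noble eigenform, over an affinoid disc $V$ in weight space, and let $M_V(\cF)^*$ be its Galois representation. Let $\tilde V \to V$ be the two-dimensional space which records, in addition, a character of $\cK$ of matching weight, and let $\kappa_{\tilde V}$ be the universal such character. These objects are recalled in \S\ref{sect:coleman}.

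\begin{maintheorem}[Jetchev--Loeffler--Zerbes]
 \label{thm:A}
 For $V$ sufficiently small, there is a class
 \[ z_{\cF} \in H^1\big(\cK, M_V(\cF)^* \otimes_{\cO(V)} \cO(\tilde V)(\kappa_{\tilde V})\big), \]
 unramified outside $Np$, with the following property. Let $(f,\alpha,\chi)$ be a $p$-stabilised Heegner pair in $\tilde V$, where $\chi$ has $\infty$-type $(k-j,j)$ and finite type $(p^m,\fN,\veps)$. Then the value of $z_{\cF}$ at this point is
 \begin{equation}
  \label{eq:main}
  \frac{2}{w_m} \cdot \frac{\cE_p(f_\alpha,\chi)}{\alpha^m \binom{k}{j}} \cdot z_{\et}^{[f,\chi]},
  \qquad
  \cE_p(f_\alpha,\chi) =
  \begin{cases}
   1 & \text{if $m \ge 1$,}\\
   \prod_{\fp \mid p} \big(1 - \chi(\fp)\,\alpha^{-\deg \fp}\big) & \text{if $m = 0$.}
  \end{cases}
 \end{equation}
 Here $\deg\fp$ is the residue degree, and $w_m$ is the number of units in the order of conductor $p^m$.
\end{maintheorem}

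The prime $p$ may have any splitting behaviour in $\cK$, and $\cF$ may have any finite slope. The constant $2/w_m$ is $1$ unless $m = 0$ and $\cK$ is $\QQ(\sqrt{-1})$ or $\QQ(\sqrt{-3})$. It is not displayed in \cite[\S 5.4]{JLZ}; see Remark \ref{rmk:units}.

The idea of the proof is as follows. The dual of $M_V(\cF)^*$ comes from the cohomology of a sheaf whose stalk at an elliptic curve $E$ consists of distributions on a subset of $H^1(E,\Zp)$. Let $\Gamma$ be the Galois group of the ray class field of $\cK$ modulo $\fN p^\infty$. As $E$ runs through the CM points of conductor $p^n$, these subsets are the cosets of an open subgroup of $\Gamma$. So a character of $\Gamma$, or an affinoid family of characters, can be integrated against the distributions as soon as $n$ is large enough. This defines a zero-cycle $\xi_n$ with coefficients. The transpose of $U_p$ cuts each coset into $p$ smaller ones, and therefore sends $\xi_n$ to $\xi_{n+1}$. Up to a constant, $z_{\cF}$ is the Abel--Jacobi image of $a_p(\cF)^{-n}\xi_n$.

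\subsection{Relation to earlier work}

For Hida families, the interpolation of Heegner points is due to Howard \cite{howard}, and the comparison with cycles of higher weight to Castella, Ota and Disegni \cite{castella, ota, disegni}. For finite slope and split $p$, B\"uy\"ukboduk and Lei \cite{BL}, building on work of Kobayashi, obtain such a family under further hypotheses from the formula of \cite{BDP} and a Perrin-Riou exponential map. They also announce a construction by B\"uy\"ukboduk, Pollack and Sasaki using completed cohomology, which we have not seen.

In \cite{JLZ}, and in its quaternionic version \cite{walchek}, the coefficient attached to a CM point is a distribution made from derivatives of order at most $j$. Thus $j$ must at first be a fixed integer. To reach Theorem \ref{thm:A}, the proof in \cite{JLZ} uses an overconvergent projector, congruences between the classes for different $j$, a theorem of Amice--V\'elu type in Galois cohomology, and two divisibility arguments to remove unwanted binomial factors. We need none of these steps. We share with \cite{JLZ} its definitions and the construction of $M_V(\cF)^*$ in \cite{AIS, hansen, LZ}, which is needed to state the theorem.

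The use of analytic \emph{functions} as coefficients is due to Greenberg and Seveso \cite{GS}. It was applied to diagonal cycles by Bertolini, Seveso and Venerucci \cite{BSV}, and to general spherical pairs by Rockwood \cite{rockwood}, whose work is the closest to ours in method. In \cite[\S 7]{rockwood} the variation over all cyclotomic twists is still obtained from congruences. Our observation is that for Heegner cycles the function can be the whole two-variable character, provided that $n$ is allowed to depend on the affinoid over which the character varies. Much the same happens when a $p$-adic $L$-function is read off from an overconvergent modular symbol \cite{PS, bellaiche}. Our norm relation and Euler factor computation are forms of the classical distribution relations for Heegner points.

\subsection{Potential generalisations}

Nobility is used only through Theorem \ref{thm:M}. The construction of the class applies to any finite free Galois-stable submodule of compactly supported overconvergent cohomology on which $U_p$ is invertible. We do not pursue this here, nor do we revisit the local conditions and the reciprocity law studied in \cite[\S\S 6--8]{JLZ}.

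\section{Notation and conventions}

Fix embeddings $\cK \subset \Qb \subset \CC$ and $\Qb \hookrightarrow \Qb_p$, and an ideal $\fN$ with $\OK/\fN \cong \ZZ/N\ZZ$. Put $G_{\cK} = \Gal(\Qb/\cK)$; its cohomology is always continuous cohomology. Let $L \subset \Qb_p$ be a finite extension of $\Qp$ containing $\cK$. When working at a point of $\tilde V$, we tacitly extend scalars to its residue field.

\subsection{Class fields}

Put $\cK_p = \cK \otimes \Qp$, and for $n \ge 0$ put $\cO_n = \Zp + p^n(\OK \otimes \Zp)$. The Artin map $\Art$ sends uniformisers to geometric Frobenius elements. Let $J$ be the group of prime-to-$p$ unit ideles congruent to $1$ modulo $\fN$, and let $\Gamma \cong \AA_{\cK,\mathrm{f}}^\times / \cK^\times J$ be the corresponding quotient of $G_{\cK}$.

As $N \ge 4$, the group $\OK^\times$ injects into $(\OK/\fN)^\times$. Hence $\cO_0^\times$ injects into $\Gamma$. Let $F_n$ be the fixed field of $\cO_n^\times$. It contains the ring class field $\cK_n$ of conductor $p^n$, and
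\begin{equation}
 \label{eq:degree}
 [F_n : \cK_n] = \varphi(N)/w_n,
\end{equation}
where $\varphi$ is Euler's function. Note that $w_n = 2$ for $n \ge 1$.

\subsection{Heegner pairs}
\label{sect:pairs}

We view a Dirichlet character $\veps$ modulo $N$ as a character of $\widehat{\cO}_{\cK}^\times$ by reduction modulo $\fN$.

\begin{definition}
 Let $0 \le j \le k$ and $m \ge 0$. A \emph{Heegner pair} of $\infty$-type $(k-j,j)$ and finite type $(p^m,\fN,\veps)$ consists of a newform $f \in S_{k+2}(\Gamma_1(N),\veps)$ and a locally constant character $\chi : \AA_{\cK,\mathrm{f}}^\times \to \Qb^\times$ such that:
 \begin{itemize}
  \item $\chi(s) = s^{k-j}\bar s^j$ for $s \in \cK^\times$, and $\chi = \veps^{-1}$ on the prime-to-$p$ unit ideles;
  \item $m$ is the least integer for which $\chi_p \coloneqq \chi|_{\cK_p^\times}$ is trivial on $\cO_m^\times$.
 \end{itemize}
 A \emph{$p$-stabilised} pair $(f,\alpha,\chi)$ includes a choice of a root $\alpha$ of $X^2 - a_p(f)X + p^{k+1}\veps(p)$.
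\end{definition}

We write $\beta$ for the other root, $f_\alpha(\tau) = f(\tau) - \beta f(p\tau)$, and $\chi(\fp)$ for the value of $\chi$ on a uniformiser at $\fp$. Evaluating $\chi$ on the principal idele $p$ gives
\begin{equation}
 \label{eq:central}
 \chi_p(p) = p^k \veps(p) = \alpha\beta/p.
\end{equation}
Let $\sigma, \bar\sigma : \cK_p \to L$ extend the inclusion of $\cK$ and its conjugate, and put
\[ Q = \sigma^{k-j}\bar\sigma^{j}, \]
a multiplicative homogeneous polynomial of degree $k$ on $\cK_p$. The $p$-adic avatar of $\chi$ is the character $\hat\chi$ of $\Gamma$ given by $\hat\chi(\Art s) = \chi(s)Q(s_p)^{-1}$. A Galois twist by $\chi$ means a twist by $\hat\chi$.

\subsection{Galois representations}
\label{sect:galreps}

For an elliptic curve $E$ over $\Qb$, let $H(E) = H^1_{\et}(E,\Zp)$, the dual of its Tate module. If $\phi : E \to E'$ is an isogeny of $p$-power degree, we identify $H(E')$ with its image in $H(E)$. Each subgroup of finite index in $H(E)$ arises in this way from a unique quotient of $E$.

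The curve $Y_1(N)$ classifies pairs $(E,P)$ with $P$ of order $N$; such pairs have no non-trivial automorphisms. Let $Y$ be the curve of level $\Gamma_1(N) \cap \Gamma_0(p)$. We write its points as $y = (E,P,H')$, where $H' = H(E') \subset H(E)$ corresponds to a $p$-isogeny $\phi : E \to E'$. There are two maps to $Y_1(N)$, namely $\pi_1(y) = (E,P)$ and $\pi_2(y) = (E',\phi P)$.

On either curve, let $\cV_k$ be the sheaf with stalks $\Sym^k H(E) \otimes \cO_L$. We identify a linear functional $\ell$ on a stalk with the homogeneous polynomial $\lambda \mapsto \ell(\lambda^k)$ on $H(E)$. The pullback $\pi_2^*$ is defined using the inclusion $H' \subset H(E)$, and the Hecke operator $T_p$ is $\pi_{1*}\pi_2^*$. Let
\[ V_p(f) \subset H^1_c(Y_1(N)_{\Qb},\cV_k)[1/p], \qquad V_p(f_\alpha) \subset H^1_c(Y_{\Qb},\cV_k)[1/p] \]
be the Hecke eigenspaces of $f$ and $f_\alpha$. On modular forms we have $\pi_2^* f = p^{k+1}\veps(p) f(p\tau) = \alpha\beta f(p\tau)$, so there is an isomorphism
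\begin{equation}
 \label{eq:Pr}
 \pi_1^* - \alpha^{-1}\pi_2^* : V_p(f) \xrightarrow{\ \sim\ } V_p(f_\alpha).
\end{equation}
Its transpose is the map $(\Pr_\alpha)_*$ used in \cite{JLZ}.

\subsection{Coleman families}
\label{sect:coleman}

Let $f_0 \in S_{k_0+2}(\Gamma_1(N),\veps)$ be a newform with $k_0 \ge 0$. We fix a $p$-stabilisation $(f_0)_{\alpha_0}$ which is \emph{noble}: that is, $\alpha_0 \ne \beta_0$, and if $v_p(\alpha_0) = k_0+1$ then $V_p(f_0)$ is not locally at $p$ a sum of two characters. Let $U$ be a small open disc around $k_0$ in the space of characters of $\Zp^\times$. Let $\Lambda_U \cong \cO_L[[t]]$ be its ring of functions bounded by $1$, with the profinite topology, and $\kappa : \Zp^\times \to \Lambda_U^\times$ the universal character.

For $y = (E,P,H') \in Y(\Qb)$, put $\Omega_y = H(E) \smallsetminus H'$. Call a basis $(\lambda_1,\lambda_2)$ of $H(E)$ \emph{adapted} if $\lambda_2 \in H'$. Then
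\[ \Omega_y = \{ s(\lambda_1 + z\lambda_2) : s \in \Zp^\times,\ z \in \Zp \}. \]
Let $\cD_y$ be the $\Lambda_U$-dual of the module of functions on $\Omega_y$ of the form $\kappa(s)\sum_i r_i z^i$, with $r_i \to 0$ in $\Lambda_U$. It does not depend on the adapted basis. Taking moments identifies it with the profinite module $\prod_{i \ge 0}\Lambda_U$, and it contains a Dirac distribution $\delta_\lambda$ for each $\lambda \in \Omega_y$.

The $\cD_y$ are the stalks of a sheaf $\cD$, which is an inverse limit of finite lisse sheaves on the model of $Y$ over $\ZZ[1/Np]$; see \cite{AIS} and \cite[\S 4]{LZ}. (The Weil pairing identifies $\cD$ with the sheaf $\cD^\circ_{U,0}(\mathcal{H}_0)(-\kappa_U)$ of \cite{LZ}.) For each integer $k \ge 0$ in $U$ there is a map $\rho_k : \cD \to \cV_k$, linear over evaluation at $k$, with $\rho_k(\delta_\lambda) = \lambda^k$.

To describe $U_p$, let $H'' = H(E'')$ run over the $p$ subgroups of index $p$ in $H(E)$ other than $H'$. Each gives a point $y'' = (E'', \phi'' P, pH(E))$, where $\phi'' : E \to E''$ is the isogeny, and
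\begin{equation}
 \label{eq:partition}
 \Omega_y = \bigsqcup_{H''} \big(H'' \smallsetminus pH(E)\big) = \bigsqcup_{H''} \Omega_{y''}.
\end{equation}
The operator $U_p$ is the correspondence which sums the pushforward maps $\cD_{y''} \to \cD_y$.

\begin{theorem}[{\cite[Theorems 4.6.4 and 4.6.6]{LZ}; see also \cite{hansen}}]
 \label{thm:M}
 For $U$ sufficiently small, there is a Coleman family $\cF$ over $U$ through $(f_0)_{\alpha_0}$, and a Galois-stable submodule $M \subset H^1_c(Y_{\Qb},\cD)[1/p]$, free of rank $2$ over $\Lambda_U[1/p]$, such that:
 \begin{enumerate}[(i)]
  \item $U_p$ acts on $M$ by $\alpha_{\cF} = a_p(\cF) \in \Lambda_U[1/p]^\times$;
  \item if $\cF$ specialises to $f_\alpha$ at an integer $k \ge 0$, then $\rho_k$ induces an isomorphism $M \otimes_{\Lambda_U,k} \cO_L \cong V_p(f_\alpha)$.
 \end{enumerate}
\end{theorem}

Here $M$ is the module $M_U(\cF)$ of \cite{LZ}, lifted to compactly supported cohomology. For an affinoid disc $V \subset U$ containing $k_0$, we put
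\[ M_V(\cF)^* = \Hom_{\Lambda_U}(M,\cO(V)). \]
Its fibre at $k$ is identified with $V_p(f)^*$ by (ii) and \eqref{eq:Pr}. In \cite{JLZ} this module is realised in the cohomology of a second sheaf of distributions. The two realisations are identified in \cite[Theorem 4.6.6]{LZ} by a pairing which specialises to Poincar\'e duality, so the specialisation maps agree as well.

Finally, $\tilde V$ is the rigid space of continuous characters $\psi$ of $\Gamma$ such that $\psi\circ\Art$ equals $\veps^{-1}$ on the prime-to-$p$ units and $\psi^{-1}\circ\Art|_{\Zp^\times}$ lies in $V$. The triple $(f,\alpha,\chi)$ corresponds to the point $\hat\chi$, which lies above $k$.

\section{Generalised Heegner cycles}

\subsection{Abel--Jacobi maps}
\label{sect:AJ}

We recall the Abel--Jacobi map of a curve, in a form that applies to both $\cV_k$ and $\cD$. Let $Z$ be a smooth affine curve over $\cK$, let $\Lambda$ be $\cO_L$ or $\Lambda_U$, and let $\cG$ be an inverse limit of finite lisse sheaves of $\Lambda$-modules on $Z$. Let $R$ be an affinoid $L$-algebra with a continuous map $\Lambda \to R$, and $\psi : \Gamma \to R^\times$ a continuous character.

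\begin{definition}
 A \emph{cycle} on $(Z,\cG)$ is an element $\xi = \sum_y [y,\ell_y]$ of $\bigoplus_{y \in Z(\Qb)} \Hom_{\Lambda,\mathrm{cts}}(\cG_y,R)$. The group $G_{\cK}$ acts by $g[y,\ell] = [gy,\ell\circ g^{-1}]$, and $\xi$ has \emph{type $\psi$} if $g\xi = \psi(g)^{-1}\xi$ for all $g$.
\end{definition}

Let $\xi$ have type $\psi$, and let $S$ be a finite Galois-stable set containing its support. There is an exact sequence of profinite Galois modules
\begin{equation}
 \label{eq:ses}
 0 \to \bigoplus_{y \in S} \cG_y \to H^1_c(Z_{\Qb} \smallsetminus S,\cG) \to H^1_c(Z_{\Qb},\cG) \to 0.
\end{equation}
Indeed, for finite coefficients this is the excision sequence, since $H^0_c(Z_{\Qb},-)$ and $H^1(S,-)$ vanish; and inverse limits of finite groups are exact.

Let $M$ be any Galois-stable submodule of $H^1_c(Z_{\Qb},\cG)[1/p]$ which is finite free over $\Lambda[1/p]$, and let $\tilde M$ be its preimage in $H^1_c(Z_{\Qb} \smallsetminus S,\cG)[1/p]$. The cycle $\xi$ is a functional on the first term of \eqref{eq:ses}. As $M$ is free, it extends to a $\Lambda$-linear map $\tilde\xi : \tilde M \to R$. The functionals
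\begin{equation}
 \label{eq:cocycle}
 \gamma(g) = \psi(g)\,\tilde\xi \circ g^{-1} - \tilde\xi \qquad (g \in G_{\cK})
\end{equation}
vanish on the first term, so $\gamma$ is a cocycle with values in $\Hom_\Lambda(M,R)(\psi)$.

\begin{lemma}
 The cocycle $\gamma$ is continuous.
\end{lemma}

\begin{proof}
 Choose $m_1,\dots,m_r$ in the middle term of \eqref{eq:ses} lifting a basis of $M$. The module $B = \bigoplus_y \cG_y \oplus \bigoplus_i \Lambda m_i$ is compact, $\tilde\xi$ is continuous on it, and $B[1/p] = \tilde M$. The closed sets $G_a = \{g : p^a gB \subset B\}$, for $a \ge 0$, cover $G_{\cK}$ and satisfy $G_aG_b \subset G_{a+b}$. By Baire's theorem one of them has an interior point, so by compactness $G_a = G_{\cK}$ for some $a$. Hence $g \mapsto \tilde\xi(g^{-1}m_i) = p^{-a}\tilde\xi(p^a g^{-1}m_i)$ is continuous.
\end{proof}

We write $\AJ_M(\xi) \in H^1(\cK,\Hom_\Lambda(M,R)(\psi))$ for the class of $\gamma$. It is independent of $S$ and $\tilde\xi$, linear in $\xi$, and compatible with change of $R$.

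\begin{rmk}
 \label{rmk:usual}
 For $\cG = \cV_k$, the Poincar\'e dual of \eqref{eq:ses} is, after inverting $p$, the Gysin sequence of $\cV_k^\vee(1)$, and \eqref{eq:cocycle} computes its connecting homomorphism. So we recover the \'etale Abel--Jacobi map as defined in \cite[\S 3]{BDP}. This agrees with the definition by the Hochschild--Serre spectral sequence \cite[\S 9]{jannsen}. (Other conventions change it by one universal sign, which can be absorbed into $z_{\cF}$.)
\end{rmk}

Now take finite \'etale maps $Z_1 \xleftarrow{q_1} Z' \xrightarrow{q_2} Z_2$ over $\cK$ and a morphism $\rho : q_1^*\cG_1 \to q_2^*\cG_2$. We allow $\rho$ to be linear over a map $\Lambda_1 \to \Lambda_2$ compatible with the maps to $R$. This gives an operator $\theta = q_{2*}\,\rho\, q_1^*$ on cohomology, and a transposed operator on cycles,
\[ \theta'[y,\ell] = \sum_{q_2(y') = y} [q_1(y'), \ell\circ\rho_{y'}]. \]

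\begin{lemma}
 \label{lem:funct}
 If $\theta(M_1) \subset M_2$, then $\AJ_{M_1}(\theta'\xi) = \AJ_{M_2}(\xi)\circ\theta$.
\end{lemma}

\begin{proof}
 Let $S_2$ be the support of $\xi$, and $S_1 = q_1(q_2^{-1}S_2)$. Pullback, extension by zero, $\rho$ and trace give a Galois-equivariant map $\tilde\theta$ from the sequence \eqref{eq:ses} for $(Z_1,S_1)$ to that for $(Z_2,S_2)$. It is $\theta$ on the last terms, and the transpose of $\theta'$ on the first. So $\tilde\xi\circ\tilde\theta$ extends $\theta'\xi$, and the resulting cocycle is $g \mapsto \gamma(g)\circ\theta$.
\end{proof}

\subsection{CM points}

Let $X$ be the set of isomorphism classes of triples $x = (E,P,\lambda)$, where $E/\Qb$ has complex multiplication by $\OK$, the point $P$ generates $E[\fN]$, and $\lambda$ generates the $\cO_0$-module $H(E)$. The $\OK$-action is normalised to be the tautological one on the Lie algebra.

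By a \emph{lattice} we mean a subgroup $\fa \subset \cO_0$ of finite index. For $x \in X$, let $\phi_{\fa} : E \to E_{\fa}$ be the isogeny with $H(E_{\fa}) = \fa\lambda$. For $u \in \cO_0 \cap \cK_p^\times$, put
\[ x_{\fa} = (E_{\fa},\phi_{\fa}P) \in Y_1(N)(\Qb), \qquad ux = (E_{u\cO_0},\phi_{u\cO_0}P,u\lambda) \in X. \]
Then $(ux)_{\fa} = x_{u\fa}$.

\begin{proposition}
 \label{prop:CM}
 The group $G_{\cK}$ acts on $X$ through a simply transitive action of $\Gamma$, and $ux = \Art(u)^{-1}x$.
\end{proposition}

\begin{proof}
 Suppose that $E(\CC) = \CC/\fc$ and that $g$ induces $\Art(s)$. With our normalisation, the main theorem of complex multiplication \cite[Theorem 5.4]{shimura} gives a uniformisation of $gE$ by $\CC/s\fc$ in which $g$ acts on torsion points as $s : \cK/\fc \to \cK/s\fc$. This action of the ideles on $X$ is transitive, with stabiliser $\cK^\times J$. If $s = u^{-1}$, the natural map $\CC/\fc \to \CC/s\fc$ is $\phi = \phi_{u\cO_0}$. Then $g$ acts as $\phi$ on prime-to-$p$ torsion and as $u^{-1}\phi$ on the $p$-adic Tate module, so $gP = \phi P$ and $g\lambda = u\lambda$.
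\end{proof}

Fix a base point $x_0 = (A,P_0,\lambda_0)$. We regard a character $\psi$ of $\Gamma$ as a function on $X$, by $\psi(gx_0) = \psi(g)$. The set $\cO_n^\times \backslash X$ has $[F_n : \cK]$ elements.

\subsection{Heegner classes}
\label{sect:classes}

Fix a Heegner pair $(f,\chi)$ as in \S\ref{sect:pairs}. Let $[x,\fa]$ be the cycle on $(Y_1(N),\cV_k)$ given by the point $x_{\fa}$ and the polynomial $v\lambda \mapsto Q(v)$ on $H(E_{\fa}) = \fa\lambda$. We have $g[x,\fa] = [gx,\fa]$ and $[x,u\fa] = Q(u)[ux,\fa]$. Proposition \ref{prop:CM} gives $\hat\chi(ux) = \chi_p(u)^{-1}Q(u)\hat\chi(x)$, so
\begin{equation}
 \label{eq:equiv}
 \hat\chi(x)\,[x,u\fa] = \chi_p(u)\,\hat\chi(ux)\,[ux,\fa].
\end{equation}

The generalised Heegner cycle of conductor $p^m$ is a projection of the $k$-th power of the graph of $\phi : A \to A_{\cO_m}$. It lies in the fibre of the Kuga--Sato variety times $A^k$ above $(x_0)_{\cO_m}$. As a correspondence, it acts by $\phi_*$ on symmetric tensors of Tate modules. Let $e,\bar e \in H(A)^\vee \otimes L$ be the CM eigenvectors $v\lambda_0 \mapsto \sigma(v)$ and $v\lambda_0 \mapsto \bar\sigma(v)$. The $(k-j,j)$-component of the cycle is the point $(x_0)_{\cO_m}$ with coefficient $\phi_*(e^{\otimes(k-j)}\cdot\bar e^{\otimes j})$, where the dot denotes the sum over all $\binom kj$ shuffles. In our notation this is $\binom kj [x_0,\cO_m]$. By \eqref{eq:equiv} it has type $\hat\chi$ over $F_m$, so it has an Abel--Jacobi image in $H^1(F_m,V_p(f)^*(\chi))$.

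\begin{definition}
 The \emph{generalised Heegner class} $z_{\et}^{[f,\chi]}$ is the corestriction of this image to $\cK$, divided by $[F_m:\cK_m]$.
\end{definition}

\begin{rmk}
 This is the normalisation of \cite[\S\S 3.4--3.5]{JLZ}, where the class is first descended to $\cK_m$ and then corestricted. The choice of $\tau$ made there corresponds to the base point $A = \CC/(\ZZ\tau+\ZZ)$, $P_0 = 1/N$, $\lambda_0(a\tau+b) = b$. With this choice $(x_0)_{\cO_m}$ is the point $p^{-m}\tau$, and $\phi_*e$ is the vector called $e_m$ there.
\end{rmk}

We shall need the same construction for every lattice $\fa$. Choose $n \ge m$ such that $\cO_n^\times$ stabilises $\fa$. By \eqref{eq:equiv}, $\hat\chi(x)[x,\fa]$ depends only on the orbit $\cO_n^\times x$. So the average
\[ c(\fa) = \frac{1}{[F_n:\cK]} \sum_{x \in \cO_n^\times\backslash X} \hat\chi(x)\,[x,\fa] \]
is a cycle of type $\hat\chi$, independent of $n$. Put $h(\fa) = \AJ_{V_p(f)}(c(\fa)) \in H^1(\cK,V_p(f)^*(\chi))$.

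\begin{lemma}
 \label{lem:h}
 We have:
 \begin{enumerate}[(i)]
  \item $h(u\fa) = \chi_p(u)\,h(\fa)$ for $u \in \cO_0 \cap \cK_p^\times$;
  \item $\sum_{\fb} h(\fb) = a_p(f)\,h(\fa)$, where $\fb$ runs over the sublattices of index $p$ in $\fa$;
  \item $z_{\et}^{[f,\chi]} = \binom kj\,[\cK_m:\cK]\,h(\cO_m)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 For (i), average \eqref{eq:equiv} over $x$. For (ii), note that $T_p'[x,\fa] = \sum_{\fb}[x,\fb]$, and apply Lemma \ref{lem:funct}. For (iii), connecting homomorphisms commute with corestriction, and the $\hat\chi$-twisted trace of $[x_0,\cO_m]$ from $F_m$ to $\cK$ is $[F_m:\cK]\,c(\cO_m)$.
\end{proof}

\section{Families of Heegner classes}

From now on $M$ is the module of Theorem \ref{thm:M}. Let $\Sp R \to \tilde V$ be a map from an affinoid, for instance a point, and let $\psi : \Gamma \to R^\times$ be the corresponding character. Define $\nu : \cO_0^\times \to R^\times$ by $\nu(u) = \psi(\Art u)^{-1}$. Then $\nu = \kappa$ on $\Zp^\times$, and $\psi(ux) = \nu(u)\psi(x)$ for $x \in X$.

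\subsection{Analytic functions as coefficients}

Call $\Phi : \Omega_y \to R$ \emph{analytic} if, in an adapted basis, $\Phi(s(\lambda_1+z\lambda_2)) = \kappa(s)\sum_i r_iz^i$ with $r_i \to 0$ in $R$.

\begin{lemma}
 \label{lem:dual}
 Sending $\ell$ to $\lambda \mapsto \ell(\delta_\lambda)$ is a bijection from $\Hom_{\Lambda_U,\mathrm{cts}}(\cD_y,R)$ to the analytic functions on $\Omega_y$.
\end{lemma}

\begin{proof}
 The map $\Lambda_U \to R$ is continuous, and so has bounded image. The continuous functionals on $\cD_y = \prod_i\Lambda_U$ are therefore exactly the maps $(\mu_i) \mapsto \sum r_i\mu_i$ with $r_i \to 0$. The Dirac distribution at $s(\lambda_1+z\lambda_2)$ is $(\kappa(s)z^i)_i$, and an element of $R\langle z\rangle$ is determined by its values on $\Zp$.
\end{proof}

So we may write cycles on $(Y,\cD)$ as sums of terms $[y,\Phi]$, and compare them pointwise. In this notation $\rho_k'$ restricts a polynomial on $H(E)$ to $\Omega_y$, and $U_p'$ restricts a function to the pieces of \eqref{eq:partition}:
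\begin{equation}
 \label{eq:Up}
 U_p'[y,\Phi] = \sum_{H''}\,[y'',\Phi|_{\Omega_{y''}}].
\end{equation}

Write $\cO_0 = \Zp\oplus\Zp\omega$. We say that $\psi$ is \emph{$n$-analytic}, for $n \ge 1$, if the function $z \mapsto \nu(1+p^n\omega z)$ on $\Zp$ is given by an element of $R\langle z\rangle$. It is then also $(n+1)$-analytic.

\begin{lemma}
 \label{lem:analytic}
 The character $\psi$ is $n$-analytic for all large $n$.
\end{lemma}

\begin{proof}
 Fix a Banach algebra norm on $R$, and choose $n \ge 1$ with $\|\nu(u)-1\| \le |p|$ on $1+p^n\cO_0$. Then $d = \log\circ\,\nu\circ\exp$ is a $\Zp$-linear map from $p^n\cO_0$ to the ball of radius $|p|$ in $R$, and
 \[ \nu(1+p^n\omega z) = \exp\Big(\sum_{i\ge1} d\big((-1)^{i-1}p^{ni}\omega^i/i\big)\,z^i\Big). \]
 The inner sum is an element of $R\langle z\rangle$ of norm at most $|p|$, so its exponential converges in $R\langle z\rangle$.
\end{proof}

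\subsection{The norm relation}

For $x = (E,P,\lambda) \in X$ and $n \ge 1$, define
\[ y_n(x) = (x_{\cO_n},\ p\cO_{n-1}\lambda) \in Y(\Qb). \]
The ring $\cO_n$ is local, with maximal ideal $p\cO_{n-1}$ of index $p$. Hence
\[ \Omega_{y_n(x)} = \cO_n^\times\lambda, \]
and $(\lambda,p^n\omega\lambda)$ is an adapted basis. Define $\Phi_x : \cO_0^\times\lambda \to R$ by $\Phi_x(u\lambda) = \psi(ux) = \nu(u)\psi(x)$. If $\psi$ is $n$-analytic, then $\Phi_x$ is analytic on $\Omega_{y_n(x)}$. Neither $y_n(x)$ nor $\Phi_x$ changes when $x$ is multiplied by an element of $\cO_n^\times$.

\begin{definition}
 If $\psi$ is $n$-analytic, we define a cycle on $(Y,\cD)$ by
 \[ \xi_n = \sum_{x \in \cO_n^\times\backslash X} [y_n(x),\Phi_x]. \]
\end{definition}

\begin{proposition}
 \label{prop:norm}
 The cycle $\xi_n$ has type $\psi$, and $U_p'\xi_n = \xi_{n+1}$.
\end{proposition}

\begin{proof}
 Since $\psi(gx) = \psi(g)\psi(x)$, we have $g[y_n(x),\Phi_x] = \psi(g)^{-1}[y_n(gx),\Phi_{gx}]$. This gives the first claim.

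 A sublattice of index $p$ in $\cO_n$, other than the maximal ideal, contains a unit $u$. It is therefore $u\Zp+p\cO_n = u\cO_{n+1}$, for a unique $u \in \cO_n^\times/\cO_{n+1}^\times$. The corresponding point $y''$ is $y_{n+1}(ux)$, and $\Phi_{ux} = \Phi_x$. So \eqref{eq:Up} reads
 \[ U_p'[y_n(x),\Phi_x] = \sum_{u \in \cO_n^\times/\cO_{n+1}^\times} [y_{n+1}(ux),\Phi_{ux}], \]
 and it remains to sum over $x$.
\end{proof}

\begin{corollary}
 \label{cor:zpsi}
 The class
 \[ z_\psi = \frac{2}{\varphi(N)}\,\alpha_{\cF}^{-n}\AJ_M(\xi_n) \in H^1\big(\cK, M_V(\cF)^*\otimes_{\cO(V)}R(\psi)\big) \]
 is the same for every $n$ such that $\psi$ is $n$-analytic. It is compatible with change of $R$, and unramified outside $Np$.
\end{corollary}

\begin{proof}
 By Proposition \ref{prop:norm} and Lemma \ref{lem:funct}, $\AJ_M(\xi_{n+1}) = \AJ_M(\xi_n)\circ U_p = \alpha_{\cF}\AJ_M(\xi_n)$. Compatibility with change of $R$ is clear for fixed $n$.

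 Let $I \subset G_{\cK}$ be an inertia group at a prime not dividing $Np$, and let $S$ be the set of points $y_n(x)$. Each $y \in S$ is defined over $F_n$, which $I$ fixes, and has integral $j$-invariant. So it extends to a section of $Y$ over $\cO_{F_n}[1/Np]$. Thus $Y\smallsetminus\{y\}$ is the complement of a finite \'etale divisor in a smooth proper curve over this ring. The finite quotients of $\cD$ are tame along this divisor by Abhyankar's lemma, so $I$ acts trivially on $H^1_c(Y_{\Qb}\smallsetminus\{y\},\cD)$ \cite[Exp.~XIII, \S 2.1]{SGA7}. By \eqref{eq:ses}, $H^1_c(Y_{\Qb}\smallsetminus S,\cD)$ injects into the product of these groups. Hence the cocycle \eqref{eq:cocycle} vanishes on $I$.
\end{proof}

\subsection{Gluing}

\begin{proposition}
 \label{prop:glue}
 There is a class $z_{\cF} \in H^1\big(\cK,M_V(\cF)^*\otimes_{\cO(V)}\cO(\tilde V)(\kappa_{\tilde V})\big)$, unramified outside $Np$, whose value at every point $\psi$ of $\tilde V$ is $z_\psi$.
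\end{proposition}

\begin{proof}
 The character variety of $\Gamma$ is finite over an open polydisc, and $\tilde V$ is closed in its product with $V$. So $\tilde V$ is quasi-Stein: it is an increasing union of affinoids $\Sp R_i$ such that each $R_{i+1} \to R_i$ has dense image. Put $W_i = M_V(\cF)^*\otimes R_i(\kappa_{\tilde V})$. Then $\varprojlim^1 W_i = 0$, by the topological Mittag-Leffler theorem (or by \cite{kiehl}).

 Let $\gamma_i$ be a cocycle, unramified outside $Np$, representing the class of Corollary \ref{cor:zpsi} over $R_i$. In $W_i$ we have $\gamma_{i+1}-\gamma_i = \partial b_i$ for some $b_i \in W_i$. The vanishing of $\varprojlim^1$ gives $v_i \in W_i$ with $b_i = v_i-v_{i+1}$. The cocycles $\gamma_i+\partial v_i$ are then compatible, so they define a continuous cocycle with values in $\varprojlim W_i$.
\end{proof}

\subsection{Specialisation at Heegner pairs}

\begin{theorem}[Theorem \ref{thm:A}]
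 The value of $z_{\cF}$ at a $p$-stabilised Heegner pair $(f,\alpha,\chi)$ is given by \eqref{eq:main}.
\end{theorem}

\begin{proof}
 We must compute $z_\psi$ for $\psi = \hat\chi$. Take $n = \max(m,1)$. Then $\nu = Q$ on $\cO_n^\times$, so $\psi$ is $n$-analytic. Moreover $\xi_n = \rho_k'\zeta$, where $\zeta$ is the following cycle of type $\hat\chi$ on $(Y,\cV_k)$:
 \[ \zeta = \sum_{x \in \cO_n^\times\backslash X} \hat\chi(x)\,[y_n(x),\ v\lambda \mapsto Q(v)]. \]
 The transposes of $\pi_1^*$ and $\pi_2^*$ send $\zeta$ to $[F_n:\cK]\,c(\cO_n)$ and $[F_n:\cK]\,c(p\cO_{n-1})$ respectively. Apply Lemma \ref{lem:funct} to $\rho_k$, $\pi_1^*$ and $\pi_2^*$, with $M_2 = H^1_c(Y_{\Qb},\cV_k)[1/p]$. By \eqref{eq:Pr} and \eqref{eq:degree}, the image of $z_\psi$ in $H^1(\cK,V_p(f)^*(\chi))$ is
 \begin{equation}
  \label{eq:value}
  [\cK_n:\cK]\,\alpha^{-n}\big(h(\cO_n)-\alpha^{-1}h(p\cO_{n-1})\big).
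 \end{equation}

 Suppose $m \ge 1$, so that $n = m$. The group $\cO_{m-1}^\times$ stabilises $p\cO_{m-1}$, and $\chi_p$ is non-trivial on it. So $h(p\cO_{m-1}) = 0$ by Lemma \ref{lem:h}(i), and \eqref{eq:main} follows from Lemma \ref{lem:h}(iii).

 Suppose $m = 0$, so that $n = 1$. Let $\eta$ be $1$, $-1$ or $0$ according as $p$ is split, inert or ramified. Of the $p+1$ sublattices of index $p$ in $\cO_0$, those containing no unit are the $1+\eta$ prime ideals of norm $p$. The remaining $p-\eta$ are the lattices $u\cO_1$ with $u \in \cO_0^\times/\cO_1^\times$. So Lemma \ref{lem:h}(i) and (ii) give
 \[ (p-\eta)\,h(\cO_1) = \Big(\alpha+\beta-\sum_{\mathbf{N}\fp = p}\chi(\fp)\Big)h(\cO_0), \qquad h(p\cO_0) = \chi_p(p)\,h(\cO_0). \]
 Also $[F_1:F_0] = p-\eta$, so $[\cK_1:\cK] = \frac{2}{w_0}(p-\eta)[\cK_0:\cK]$ by \eqref{eq:degree}. Substitute these into \eqref{eq:value}. The term $\beta$ cancels against $p\chi_p(p)/\alpha$, by \eqref{eq:central}, and we are left with
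 \[ \frac{2}{w_0}\Big(1-\sum_{\mathbf{N}\fp = p}\frac{\chi(\fp)}{\alpha}+\eta\,\frac{\chi_p(p)}{\alpha^2}\Big)\,[\cK_0:\cK]\,h(\cO_0). \]
 In each of the three cases the bracket is $\prod_{\fp\mid p}(1-\chi(\fp)\alpha^{-\deg\fp})$. Lemma \ref{lem:h}(iii) now gives \eqref{eq:main}.
\end{proof}

\begin{rmk}
 \label{rmk:units}
 The constant $2/w_m$ comes from the division by $[F_m:\cK_m] = \varphi(N)/w_m$ in the definition of $z_{\et}^{[f,\chi]}$. For the two fields with extra units this degree changes between $m = 0$ and $m = 1$, so the formula of \cite[\S 5.4]{JLZ} should be read with this constant inserted. The same constant appears in the introduction of \cite{BL}. If Heegner classes are normalised by plain corestriction from $F_m$, then $\frac{1}{2}\varphi(N)z_{\cF}$ satisfies \eqref{eq:main} without it, for every $\cK$.
\end{rmk}

\end{document}
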